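\documentclass[12pt]{amsart}

\usepackage{amssymb, bm, ytableau}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tab}[1]{\ensuremath{{\rm Tab}({#1})}}
\newcommand{\stab}[1]{\ensuremath{{\rm STab}({#1})}}
\newcommand{\ini}[1]{\ensuremath{{\rm in}({#1})}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Yc}{{\mathcal Y}}
\newcommand{\cmpl}{{\sf c}}
\ytableausetup{mathmode, boxsize=1.2em, centertableaux}

\begin{document}

\title[A short proof for radical Li-Li type ideals]{A short proof of the Gr\"obner basis theorem for radical Li-Li type ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gr\"obner bases, Specht polynomial, Specht ideal, Li-Li ideal}

\begin{abstract}
Ren and Yanagawa found Gr\"obner bases for a class of radical ideals containing the Specht ideals and the radical Li-Li ideals. We deduce their main theorem from one observation about an arbitrary nonzero polynomial $f$: there is a point $\bm a$ with $f(\bm a)\ne 0$ such that the initial monomial of a Specht polynomial read off from $\bm a$ divides that of $f$. The same observation gives short proofs of their other two Gr\"obner basis theorems. We also answer their question on universal Gr\"obner bases in the negative.
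\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K$ is an infinite field and $S=K[x_1,\ldots,x_n]$. The difference product of distinct elements $i_1,\ldots,i_r$ of $[n]:=\{1,\ldots,n\}$ is
$$\Delta(\{i_1,\ldots,i_r\}):=\prod_{p<q}(x_{i_p}-x_{i_q}).$$
Li and Li \cite{LL} attached to each chain $\Yc=(Y_1\supset\cdots\supset Y_{k-1})$ of subsets of $[n]$ the ideal $I_\Yc$ generated by the products $\Delta(X_1)\cdots\Delta(X_{k-1})$, where $X_i\supset Y_i$ and $\bigcup_i X_i=[n]$. It is radical exactly when $\#Y_2\le 1$ (\cite[Theorem~2]{LL}, see also \cite[Theorem~1.1]{RY}).

A second family comes from the set $P_n$ of partitions of $n$. The {\it Specht polynomial} $f_T$ of a Young tableau $T$ is the product of the difference products of its columns, and the {\it Specht ideal} $I_\lambda$ is generated by those of shape $\lambda\in P_n$. The basic result on these ideals is the following.

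\begin{theorem}[Haiman--Woo \cite{HW}, Murai--Ohsugi--Yanagawa \cite{MOY}]\label{HW}
Let $\Fc\subset P_n$ be closed downward in the dominance order. Then the ideal $\sum_{\lambda\in\Fc}I_\lambda$ is radical, and the Specht polynomials with shape in $\Fc$ are a universal Gr\"obner basis of it.
\end{theorem}

Ren and Yanagawa \cite{RY} brought the two families together by letting one letter occur $l$ times in a tableau. Their main theorem (Theorem~\ref{main} below) gives Gr\"obner bases of the resulting ideals and shows that they are radical. To our knowledge, the simplest proof so far is the argument of \cite{MOY}, which \cite{RY} carries over to $l\ge 2$. It is an induction over all filters of partitions. It needs an operation $\lambda+\langle i\rangle$ on partitions, the monotonicity of this operation in both $\lambda$ and $i$, the derived filters $\Fc_i$ and their complements, and a lemma, proved in two cases, which places the coefficients of a polynomial in the ideal of a derived filter.

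The proof given here needs none of these. We read a standard tableau $T_{\bm a}$ directly off a point $\bm a\in K^n$, and prove one lemma about a single arbitrary polynomial (Lemma~\ref{key}). Neither filters nor the dominance order occur in this lemma or in its proof. It is used as follows.
\begin{itemize}
\item[(1)] The main theorem \cite[Theorem~2.6]{RY} is an immediate consequence (Section~2).
\item[(2)] The theorem for the opposite order of the variables \cite[Theorem~3.8]{RY}, which has the longest proof in \cite{RY}, follows from the lemma and a count of squares (Section~3). There we also settle \cite[Problem~3.13]{RY} by a counterexample.
\item[(3)] The theorem covering the case $\#Y_1\ge 2$ \cite[Theorem~4.3]{RY} follows without a new induction, and with a smaller basis (Section~4).
\end{itemize}

Several ingredients are not new. Passing to the leading coefficient in $x_n$ and counting roots is the basic step of \cite[Lemma~3.3]{MOY}. Choosing a point one coordinate at a time, against the exponents of a lexicographic initial monomial, is the idea of the lex game of Felszeghy, R\'ath and R\'onyai \cite{FRR}. The use of root multiplicities in Section~3 comes from \cite[Proposition~3.6]{RY}. What we add is the tableau $T_{\bm a}$ together with the greedy choice of $\bm a$, and the explicit function \eqref{t}. Apart from basic Gr\"obner basis theory, we quote only two classical facts on the dominance order. Results of \cite{RY} are numbered as in the arXiv version.

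\section{The case $\#Y_1=\cdots=\#Y_l=1$ revisited}
Fix $l\ge 1$, and write $[P_{n+l-1}]_{\ge l}$ for the set of $\lambda\in P_{n+l-1}$ with $\lambda_1\ge l$. For such $\lambda$, the set $\tab{l,\lambda}$ consists of the fillings of the Young diagram of $\lambda$ in which the letter $1$ occurs $l$ times, in $l$ different columns, and each of $2,\ldots,n$ occurs once. A filling is {\it standard} if its columns increase strictly and its rows increase weakly, and the standard fillings form the subset $\stab{l,\lambda}$. With $T(j)$ denoting the $j$-th column of $T$, put
$$f_T:=\prod_j\Delta(T(j)),\qquad I_{l,\lambda}:=(f_T\mid T\in\tab{l,\lambda}).$$

\noindent{\bf Convention.} Unless another order is named, $\ini{f}$ is the initial monomial of $f$ in the lexicographic order with $x_1<\cdots<x_n$. Thus, if the columns of $T$ increase, then $\ini{f_T}$ has one factor $x_i^h$ for each square of $T$, where $i$ is its entry and $h$ is the number of squares above it.

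\medskip

Let $\lambda_j^\perp$ be the length of the $j$-th column of $\lambda$ (zero if $j>\lambda_1$), and let
$$s_k(\lambda):=\lambda_1^\perp+\cdots+\lambda_k^\perp=\sum_i\min\{k,\lambda_i\}.$$
Since conjugation reverses the dominance order $\unlhd$ (see \cite[I.(1.11)]{Mac}), partitions of the same integer satisfy
\begin{equation}\label{dom}
\mu\unlhd\lambda\iff s_k(\lambda)\le s_k(\mu)\ \text{ for all }k.
\end{equation}

For $\bm a\in K^n$, let $\bm a_{(l)}$ be the sequence $(a_1,\ldots,a_1,a_2,\ldots,a_n)$ with $a_1$ written $l$ times, and let $c_{\bm a}(\alpha)$ be the number of occurrences of $\alpha\in K$ in it. The nonzero numbers $c_{\bm a}(\alpha)$ are the parts of a partition $\Lambda_l(\bm a)\in[P_{n+l-1}]_{\ge l}$. We first recall the well-known vanishing property of Specht polynomials.

\begin{lemma}[{cf. \cite[Lemma~2.4]{RY}}]\label{vanish}
If $T\in\tab{l,\lambda}$ and $f_T(\bm a)\ne 0$, then $\Lambda_l(\bm a)\unlhd\lambda$.
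\end{lemma}

\begin{proof}
Replace each entry $i$ of $T$ by $a_i$. No column contains a value twice, so each $\alpha$ fills at most $\min\{k,c_{\bm a}(\alpha)\}$ squares of the first $k$ columns. Summing over $\alpha$ gives $s_k(\lambda)\le s_k(\Lambda_l(\bm a))$.
\end{proof}

A {\it lower filter} is a subset $\Fc$ of $[P_{n+l-1}]_{\ge l}$ which is closed downward under $\unlhd$ within this set. With $\Fc^\cmpl$ denoting its complement, put
\begin{align*}
G_{l,\Fc}&:=\{f_T\mid T\in\stab{l,\lambda},\ \lambda\in\Fc\},\\
J_{l,\Fc^\cmpl}&:=\{f\in S\mid f(\bm a)=0\text{ whenever }\Lambda_l(\bm a)\in\Fc^\cmpl\}.
\end{align*}

\begin{theorem}[{Ren--Yanagawa \cite[Theorem~2.6]{RY}}]\label{main}
For every lower filter $\Fc$, the set $G_{l,\Fc}$ is a Gr\"obner basis of $J_{l,\Fc^\cmpl}$.
\end{theorem}

To prove it, we attach a tableau $T_{\bm a}$ to each $\bm a\in K^n$. Read $\bm a_{(l)}$ from left to right. {\it When the term $a_i$ is the $j$-th occurrence of its value, put the letter $i$ at the bottom of the $j$-th column.} At every stage, the $j$-th column has one square for each value read at least $j$ times, so the squares form a Young diagram. The letters arrive in weakly increasing order, and the $1$'s go to different columns. Hence
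$$T_{\bm a}\in\stab{l,\Lambda_l(\bm a)}.$$

\begin{example}
Let $l=2$ and $\bm a=(\alpha,\beta,\beta,\gamma,\alpha,\beta)$ with $\alpha,\beta,\gamma$ distinct. Then
$$T_{\bm a}=\begin{ytableau}1&1&5\\2&3&6\\4\end{ytableau}\qquad\text{and}\qquad\ini{f_{T_{\bm a}}}=x_2x_3x_4^2x_6.$$
\end{example}

\begin{lemma}\label{key}
For every nonzero $f\in S$, there is $\bm a\in K^n$ such that $f(\bm a)\ne 0$ and $\ini{f_{T_{\bm a}}}$ divides $\ini{f}$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, then $f_{T_{\bm a}}=1$, and any non-root of $f$ will do. For $n\ge 2$, let $gx_n^d$ be the leading term of $f$ as a polynomial in $x_n$, and let $\bm b\in K^{n-1}$ be a point which the induction hypothesis provides for $g$. Then $f(\bm b,x_n)$ is nonzero of degree $d$. Among its non-roots choose $\alpha$ with $c_{\bm b}(\alpha)$ largest, and put $\bm a:=(\bm b,\alpha)$, so that $f(\bm a)\neq 0$.

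The tableau $T_{\bm a}$ is $T_{\bm b}$ with $n$ added to column $c_{\bm b}(\alpha)+1$. So the number $h$ of squares above $n$ is the number of $\beta\in K$ with $c_{\bm b}(\beta)>c_{\bm b}(\alpha)$. By the choice of $\alpha$, all these $\beta$ are roots of $f(\bm b,x_n)$, whence $h\le d$. Therefore $\ini{f_{T_{\bm a}}}=\ini{f_{T_{\bm b}}}x_n^h$ divides $\ini{g}x_n^d=\ini{f}$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{main}]
Lemma~\ref{vanish} gives $G_{l,\Fc}\subset J_{l,\Fc^\cmpl}$. For $0\ne f\in J_{l,\Fc^\cmpl}$, take $\bm a$ as in Lemma~\ref{key}. Since $f(\bm a)\ne 0$, the shape $\Lambda_l(\bm a)$ of $T_{\bm a}$ lies in $\Fc$. So $f_{T_{\bm a}}\in G_{l,\Fc}$, and its initial monomial divides $\ini{f}$.
\end{proof}

To apply the theorem to a single ideal $I_{l,\lambda}$, one needs the following known inclusion. We prove it for completeness, using a variant of the identity in \cite[Proposition~3.1]{LL}.

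\begin{lemma}[{cf. \cite[Theorem~1]{MRV}, \cite[Lemma~2.5]{RY}}]\label{incl}
If $\mu\unlhd\lambda$ in $[P_{n+l-1}]_{\ge l}$, then $I_{l,\mu}\subset I_{l,\lambda}$.
\end{lemma}

\begin{proof}
It is enough to treat a covering relation. Then $\lambda$ arises from $\mu$ by moving one square from some column $j$ to a later, possibly empty, column $j'$ (\cite[Proposition~2.3]{B}). For $T\in\tab{l,\mu}$, put $A:=T(j)$, $B:=T(j')$ and $r:=\#A-\#B-1\ge 1$. The polynomial $z^r\prod_{p\in B}(z-x_p)$ in $z$ is monic of degree $\#A-1$. Comparing leading coefficients in its Lagrange interpolation at the nodes $x_i$ $(i\in A)$, we get
$$1=\sum_{i\in A\setminus B}\frac{x_i^r\prod_{p\in B}(x_i-x_p)}{\prod_{q\in A\setminus\{i\}}(x_i-x_q)}.$$
Multiplication by $f_T$ gives $f_T=\sum_{i\in A\setminus B}\pm x_i^rf_{T_i}$, where $T_i\in\tab{l,\lambda}$ is obtained from $T$ by moving $i$ from column $j$ to column $j'$.
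\end{proof}

\begin{corollary}[{\cite[Corollary~2.7]{RY}}]\label{radical}
For every lower filter $\Fc$, the ideal $\sum_{\lambda\in\Fc}I_{l,\lambda}$ equals $J_{l,\Fc^\cmpl}$, and so is radical. In particular, each $I_{l,\lambda}$ is radical, with Gr\"obner basis $\{f_T\mid T\in\stab{l,\mu},\ \mu\unlhd\lambda\}$.
\end{corollary}

\begin{proof}
The sum lies in $J_{l,\Fc^\cmpl}$ by Lemma~\ref{vanish}, and it contains $G_{l,\Fc}$, which generates $J_{l,\Fc^\cmpl}$ by Theorem~\ref{main}. For $\Fc=\{\mu\mid\mu\unlhd\lambda\}$, the sum is $I_{l,\lambda}$ by Lemma~\ref{incl}.
\end{proof}

\section{Reversing the order of the variables}
We now make the repeated letter the largest one. As in \cite{RY}, we keep the monomial order and change the tableaux: $\tab{\lambda,l}$, $\stab{\lambda,l}$ and $I_{\lambda,l}$ are defined as in Section~2, except that the letter occurring $l$ times is $n$. The ideals $I_{\lambda,l}$ and $I_{l,\lambda}$ differ only by a renaming of the variables.

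\begin{theorem}[{\cite[Theorem~3.8]{RY}}]\label{opposite}
For $\lambda\in[P_{n+l-1}]_{\ge l}$, the ideal $I_{\lambda,l}$ has the Gr\"obner basis $\{f_T\mid T\in\stab{\rho,l},\ \rho\unlhd\lambda\}$.
\end{theorem}

\begin{proof}
This set lies in $I_{\lambda,l}$ by Lemma~\ref{incl}. The case $n=1$ is trivial, so let $n\ge 2$. Take $0\ne f\in I_{\lambda,l}$, with leading term $gx_n^d$ as a polynomial in $x_n$. Lemma~\ref{key}, applied to $g$ with $l=1$, gives $\bm b\in K^{n-1}$ with $g(\bm b)\ne 0$ and a standard tableau $U=T_{\bm b}$, of shape $\mu\in P_{n-1}$ say, such that $\ini{f_U}$ divides $\ini{g}$. It remains to add $l$ copies of $n$ to $U$.

For $\alpha\in K$, let $c(\alpha)$ be the number of coordinates of $\bm b$ equal to $\alpha$, and let $e(\alpha)\ge 0$ be the multiplicity of $\alpha$ as a root of $f(\bm b,x_n)$. Then $\sum_\alpha e(\alpha)\le d$. For integers $k\ge 0$, set
\begin{equation}\label{t}
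t_\alpha(k):=e(\alpha)+\max\{k-c(\alpha),0\},\qquad t(k):=\min\Big\{l,\ \min_{\alpha\in K}t_\alpha(k)\Big\}.
\end{equation}

\noindent{\bf Claim.} $s_k(\lambda)\le s_k(\mu)+t(k)$ for all $k$.

\smallskip

Fix $\alpha$. Since $f\in I_{\lambda,l}$, there is $T\in\tab{\lambda,l}$ such that $f_T(\bm b,x_n)$ is not divisible by $(x_n-\alpha)^{e(\alpha)+1}$. Replace each entry $i<n$ of $T$ by $b_i$. Then no column contains a value twice, and at most $e(\alpha)$ columns contain both $\alpha$ and the letter $n$. Now count the $s_k(\lambda)$ squares of the first $k$ columns. Each $\beta\in K$ fills at most $\min\{k,c(\beta)\}$ of them, and these bounds add up to $s_k(\mu)$. The letter $n$ fills at most $l$ of them, so $s_k(\lambda)\le s_k(\mu)+l$. Moreover, $\alpha$ and $n$ together fill at most
$$k+e(\alpha)=\min\{k,c(\alpha)\}+t_\alpha(k)$$
of them, so $s_k(\lambda)\le s_k(\mu)+t_\alpha(k)$. This proves the claim.

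\smallskip

We have $t(0)=0$, because some $\alpha$ is not a root, and $t(k)=l$ for $k\ge n+l$. Like each $t_\alpha$, the function $t$ increases in steps of $0$ or $1$. So the set $A:=\{k\ge 1\mid t(k)>t(k-1)\}$ has $l$ elements, and $t(k)$ of them are at most $k$. Form $T'$ by putting $n$ at the bottom of the $k$-th column of $U$ for each $k\in A$.

The result is again a Young diagram. Indeed, if $\mu_k^\perp=\mu_{k+1}^\perp$, then no $\alpha$ has $c(\alpha)=k$. So every $t_\alpha$ is affine on $\{k-1,k,k+1\}$, the minimum $t$ is concave there, and $k+1\in A$ implies $k\in A$. Thus $T'\in\stab{\rho,l}$ for a partition $\rho$ with $s_k(\rho)=s_k(\mu)+t(k)$, and $\rho\unlhd\lambda$ by the claim and \eqref{dom}.

Finally, since $\mu_k^\perp=\#\{\alpha\mid c(\alpha)\ge k\}$, the number of squares above the $n$'s is
$$h=\sum_{k\in A}\mu_k^\perp=\sum_\alpha t(c(\alpha))\le\sum_\alpha t_\alpha(c(\alpha))=\sum_\alpha e(\alpha)\le d.$$
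Hence $\ini{f_{T'}}=\ini{f_U}x_n^h$ divides $\ini{g}x_n^d=\ini{f}$.
\end{proof}

The passage to other monomial orders is the same as in \cite{MOY,RY}.

\begin{corollary}[{\cite[Corollary~3.11]{RY}}]\label{orders}
The set $G:=\{f_T\mid T\in\tab{l,\rho},\ \rho\unlhd\lambda\}$ is a Gr\"obner basis of $I_{l,\lambda}$ for every monomial order $\prec$ in which $x_1$ is the least or the greatest variable.
\end{corollary}

\begin{proof}
Let $<$ be the lexicographic order which ranks the variables as $\prec$ does. Since $G$ is stable under permutations of $x_2,\ldots,x_n$, it is a Gr\"obner basis for $<$ by Corollary~\ref{radical} or Theorem~\ref{opposite}. A product of linear forms has the same initial monomial for both orders, so ${\rm in}_<(I_{l,\lambda})\subset{\rm in}_\prec(I_{l,\lambda})$. These ideals have the same Hilbert function, so they are equal.
\end{proof}

For $l=1$, all the variables may be permuted, and the same argument turns Theorem~\ref{main} into Theorem~\ref{HW}. In \cite[Problem~3.13]{RY}, it is asked whether $G$ is a universal Gr\"obner basis for all $l$, and computations with $n\le 8$ are reported there. The answer is no.

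\begin{example}
Let $n=9$, $l=2$ and $\lambda=(4,3,3)$. We keep our monomial order, and rename the variables so that the repeated letter is $7$. Consider
$$T_1=\begin{ytableau}1&2&3&7\\4&5&9\\6&8\\7\end{ytableau}\qquad\text{and}\qquad T_2=\begin{ytableau}1&2&3&9\\4&5&7\\6&7&8\end{ytableau}.$$
Both shapes are dominated by $\lambda$, so $f:=f_{T_1}+x_9f_{T_2}$ lies in the ideal by Lemma~\ref{incl}. It has degree at most $1$ in $x_9$ and at most $2$ in $x_8$, and the coefficient of $x_8^2x_9$ is
$$\Delta(\{1,4,6\})\,\Delta(\{2,5\})\Big(\prod_{i=1,4,6}(x_7-x_i)-\prod_{i=2,3,5}(x_7-x_i)\Big).$$
The last factor has initial monomial $x_6x_7^2$, so
$$\ini{f}=x_4x_5x_6^3x_7^2x_8^2x_9.$$

Suppose that $\ini{f_T}$ divides $\ini{f}$ for some $T$ of shape $\rho\unlhd\lambda$. We may assume that the columns of $T$ increase. Only $6,7,8$ can occur in the third row. Only $6$ could occur in the fourth row, but it would need a smaller entry in the third row above it. So $\rho$ has at most three rows, which forces $\rho=(4,3,3)$. As the exponent of $x_7$ is $2$, the third row consists of $6,7,8$, and the other $7$ lies in the first row. The three entries of the second row are less than $8$ and different from $1,2,3,6,7$. This leaves only $4$ and $5$, a contradiction. Hence $G$ is not a Gr\"obner basis for this order.
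\end{example}

\section{The case $\#Y_1\ge 2$ and $\#Y_2=\cdots=\#Y_l=1$ revisited}
We return to the tableaux of Section~2. Let $1\le m\le n$ and $\Delta_m:=\Delta([m])$. For a lower filter $\Fc$, put
\begin{align*}
G_{l,m,\Fc}&:=\{\operatorname{lcm}(f_T,\Delta_m)\mid T\in\tab{l,\lambda},\ \lambda\in\Fc\},\\
J_{l,m,\Fc^\cmpl}&:=(\Delta_m)\cap J_{l,\Fc^\cmpl}.
\end{align*}
The latter is an intersection of two radical ideals, and so is radical. See \cite[Remark~4.6]{RY} for the choices of $\Fc$ which give Li-Li ideals.

\begin{theorem}[{cf. \cite[Theorem~4.3]{RY}}]
The set $G_{l,m,\Fc}$ is a Gr\"obner basis of $J_{l,m,\Fc^\cmpl}$, and in particular generates a radical ideal. The same is true of its subset formed by the $f_T\in G_{l,\Fc}$ for which $T$ has $1,\ldots,m$ in its first column.
\end{theorem}

\begin{proof}
Lemma~\ref{vanish} gives $G_{l,m,\Fc}\subset J_{l,m,\Fc^\cmpl}$. If the first column of $T$ contains $1,\ldots,m$, then $\operatorname{lcm}(f_T,\Delta_m)=f_T$, so the second set is indeed a subset of the first. For $0\ne f\in J_{l,m,\Fc^\cmpl}$, take $\bm a$ as in Lemma~\ref{key}. From $f(\bm a)\ne 0$ we get $\Lambda_l(\bm a)\in\Fc$ and $\Delta_m(\bm a)\ne 0$. Thus $a_1,\ldots,a_m$ are distinct, so $1,\ldots,m$ lie in the first column of $T_{\bm a}$. Hence $f_{T_{\bm a}}$ belongs to the subset, and its initial monomial divides $\ini{f}$.
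\end{proof}

\end{document}
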